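\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prob}[thm]{Problem}

\title{\bf\Large How badly the List Square Coloring Conjecture fails\\ for planar graphs and their line graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hasanvand showed that the square of a planar graph, or of its line graph, need not be chromatic-choosable. If the square has chromatic number $k$, his constructions give a gap of one in the first case and a gap of order $\log k$ in the second. We determine the right order for line graphs of planar graphs: the largest gap is $\Theta(\sqrt{k\log k})$, and line graphs of bipartite planar graphs attain this order. For planar graphs themselves, we give examples with gap at least two, and we prove that the gap is always $O(\sqrt{k\log k})$. Thus the planar version of the List Square Coloring Conjecture is asymptotically true.

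\medskip
\noindent{\small{\it Keywords}: Square graph; list coloring; strong edge coloring; planar; bipartite; concentration of measure.}
\end{abstract}

\section{Introduction}
Graphs are finite and simple. We write $\chi(G)$, $\chi_\ell(G)$, and $\Delta(G)$ for the chromatic number, list chromatic number, and maximum degree of $G$, and we call $\chi_\ell(G)-\chi(G)$ the {\bf gap} of $G$. The {\bf fractional chromatic number} $\chi_f(G)$ is the least $a$ for which the vertices can be given subsets of $[0,a]$ of measure one, with disjoint sets on adjacent vertices. The {\bf power} $G^r$ joins the distinct vertices at distance at most $r$ in $G$, and $G^2$ is the {\bf square}. The {\bf line graph} is denoted by $L(G)$, so $\chi(L(G)^2)$ is the strong chromatic index of $G$. The closed neighborhood of $v$ is $N[v]$. All constants hidden in $O(\cdot)$ are absolute.

The following conjecture was made by Kostochka and Woodall (2001).

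\begin{conj}[List Square Coloring Conjecture \cite{KW}]
The square of every graph has gap zero.
\end{conj}

Kim and Park (2015)~\cite{KP} refuted it. Havet, van den Heuvel, McDiarmid, and Reed~\cite[Conjecture 6.4]{HHMR} proposed its restriction to planar graphs, and Hasanvand (2022) refuted that as well.

\begin{thm}[{\cite[Theorem 2.2 and Corollary 3.10]{Has}}]\label{thm:old}
There are bipartite planar cubic graphs $G$ with $\chi(G^2)=4$ and $\chi_\ell(G^2)\ge5$. There are also bipartite planar graphs $H$ for which $k=\chi(L(H)^2)$ is arbitrarily large and $L(H)^2$ has gap $\Omega(\log k)$.
\end{thm}

Line graph counterexamples were found independently by Lu\v{z}ar, M\'a\v{c}ajov\'a, Sot\'ak, and \v{S}vecov\'a~\cite{LMSS}. Recently Noel~\cite{Noel} found a total graph with gap one; see also~\cite{CGMN}. To our knowledge, Theorem~\ref{thm:old} still gives the best lower bounds for planar graphs and their line graphs. We increase both gaps.

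\begin{thm}\label{thm:line}
For every sufficiently large $k$, there is a bipartite planar graph $H$ with
$$\chi(L(H)^2)=k\qquad\text{and}\qquad \chi_\ell(L(H)^2)\ge k+\tfrac1{50}\sqrt{k\ln k}.$$
\end{thm}

\begin{thm}\label{thm:two}
For every $k\ge 23000$, there is a planar graph $G$ with $\chi(G^2)=\Delta(G)+1=k$ and $\chi_\ell(G^2)\ge k+2$.
\end{thm}

We then show that Theorem~\ref{thm:line} is best possible up to the constant factor, even without the bipartite condition.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ with the following property. If $G$ is planar, $F$ is $G^2$ or $L(G)^2$, and $k\ge2$ is an integer with $k\ge\chi_f(F)$, then
$$\chi_\ell(F)\le k+C\sqrt{k\ln k}.$$
In particular, $\chi_\ell(F)=(1+o(1))\chi(F)$ as $\Delta(G)\to\infty$.
\end{thm}

The closest earlier upper bounds compare $\chi_\ell(G^2)$ with $\Delta=\Delta(G)$ rather than with $\chi(G^2)$. Havet et al.~\cite{HHMR} proved that $\chi_\ell(G^2)\le(\frac32+o(1))\Delta$ for planar $G$, and Amini, Esperet, and van den Heuvel~\cite{AEH} generalized this. Lu and Wang~\cite{LW} recently proved Wegner's bound $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for large $\Delta$. These proofs pass to edge colorings of a multigraph and use Edmonds' theorem together with the work of Kahn~\cite{Kahn}. We borrow the passage to a multigraph, but do not use Kahn's theorem. Our argument also gives an explicit error term in the bound of~\cite{HHMR}.

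\begin{cor}\label{cor:wegner}
If $G$ is planar with maximum degree $\Delta\ge2$, then $\chi_\ell(G^2)\le\frac32\Delta+O(\sqrt{\Delta\ln\Delta})$.
\end{cor}

We do not decide whether squares of planar graphs have bounded gap; see Section~\ref{sec:open}.

\section{Line graphs of bipartite planar graphs with large gap}
In~\cite[Theorem 3.7]{Has}, two cliques with disjoint lists are tested against many mixed lists. We start from the same idea. Two trees carry approximate copies of the color sets of the cliques to the places where they are tested. The tests come from the standard lower bound on the discrepancy of a random set system (see~\cite{AS}).

\begin{proof}[Proof of Theorem~\ref{thm:line}]
Let $m$ be large, and put
$$b=\lceil m^{1/4}\rceil,\quad t=b^{14},\quad j=\lfloor\tfrac12\sqrt{m\ln m}\rfloor,\quad n=\lfloor (j-1)/15\rfloor,\quad \ell=2m+n.$$
Let $P$ and $P'$ be disjoint sets of $\ell$ colors.

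\smallskip
{\bf Claim.} There are $\ell$-subsets $\Lambda_1,\ldots,\Lambda_t$ of $P\cup P'$ such that every $2m$-subset $A$ of $P\cup P'$ satisfies $|A\cap\Lambda_i|\ge m+j$ for some $i$.

\smallskip
For $m\le N\le2m$ we have
$$4^{-N}\binom{2N}{N\pm j}\ge\frac{(1-j/N)^j}{2\sqrt N}\ge\frac{e^{-2j^2/N}}{2\sqrt N}\ge\frac1{\sqrt8\,m}.$$
Hence a uniformly random $\ell$-subset meets a fixed $A$ in exactly $m+j$ colors with probability at least $4^{-\ell}\binom{2m}{m+j}\binom{2m+2n}{m+n-j}\ge1/(8m^2)$. So $t$ independent choices fail for some $A$ with probability at most $4^\ell e^{-t/(8m^2)}$. This is less than one since $t\ge m^{7/2}$, which proves the claim.

Draw two complete $b$-ary trees $T$ and $T'$ of height $14$ as mirror images. For $1\le i\le t$, join a new vertex $z_i$ to their $i$-th leaves $u_i$ and $u_i'$. The resulting graph $H_0$ is bipartite and planar, with maximum degree $b+1$. Obtain $H$ by attaching $m$ pendant edges to every vertex of $H_0$. We can color the pendant edges with $m$ colors for each side of the bipartition, and the edges of $H_0$ greedily with new colors. Thus
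$$\chi(L(H)^2)\le2m+2(b+1)^2.$$

Give the pendant edges at $V(T)$ the list $P$, those at $V(T')$ the list $P'$, and those at $z_i$ the list $\Lambda_i$. The other edges get arbitrary lists of size $\ell$. Suppose that $L(H)^2$ can be colored from these lists. Let $C(v)$ be the set of $m$ colors on the pendant edges at $v$. Adjacent vertices of $H_0$ have disjoint sets. If $vv'v''$ is a path of $T$, then $C(v)$ and $C(v'')$ lie in $P\setminus C(v')$, which has size $m+n$. So $|C(v)\setminus C(v'')|\le n$, and the same holds in $T'$.

Let $A$ be the union of the sets at the two roots, and take $i$ from the claim. All but at most $14n$ colors of $A$ lie in $C(u_i)\cup C(u_i')$. Therefore
$$|C(z_i)|\le\ell-(m+j-14n)=m+15n-j<m,$$
a contradiction. Hence $\chi_\ell(L(H)^2)>2m+n$.

Given $k$, take the largest $m$ with $2m+2(b+1)^2\le k$. Adding a disjoint star with $k$ edges makes the chromatic number exactly $k$. As $k-2m=O(\sqrt k)$, the gap is at least $(\frac1{30\sqrt2}-o(1))\sqrt{k\ln k}$.
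\end{proof}

\section{Planar graphs whose squares have gap at least two}
In the next construction, many common neighbors of two vertices $v$ and $u$ pass a restriction from $N[v]$ to $N[u]$, with a loss of one. A chain of copies of $K_5-e$ multiplies these restrictions faster than they are lost.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
{\bf The graph.} Let $J$ have vertices $x_j,v_j,p_j,y_j$ $(j=1,2)$, $w$, $w'$, and edges
$$x_iv_j,\quad v_jp_j,\quad p_jy_i,\quad y_iw\quad(i,j\in\{1,2\}),\qquad y_1y_2,\quad ww'.$$
Add to $J$ four components $K^1,\ldots,K^4$. Here $K^i$ consists of a triangle $t^i_1t^i_2t^i_3$ and two non-adjacent vertices $s^i_1,s^i_2$ joined to the whole triangle. We specify disjoint ordered pairs, called {\bf couples}, on five levels:
\begin{center}
\begin{tabular}{c|l}
level & couples\\ \hline
0 & $(v_1,p_1)$, $(v_2,p_2)$\\
1 & $(y_1,t^1_1)$, $(y_2,t^1_2)$, $(w,s^1_1)$\\
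2 & $(t^1_3,t^2_3)$, $(s^1_2,s^2_2)$\\
3 & $(t^2_1,t^3_1)$, $(t^2_2,t^3_2)$, $(s^2_1,s^3_1)$\\
4 & $(t^3_3,t^4_3)$, $(s^3_2,s^4_2)$
\end{tabular}
\end{center}
The graph $J$, with the couples added as edges, has a plane drawing with outer cycle $x_1v_1x_2v_2$. To see this, draw the cycle $p_1y_1p_2y_2$ and its chord inside the outer cycle. Put $w,w'$ in the triangle $p_1y_1y_2$ so that $y_1y_2w$ bounds a face, and put $K^1$ in that face. In every $K^i$, the vertices $t^i_1,t^i_2,s^i_1$ lie on one face and $t^i_3,s^i_2$ lie on another. So $K^2,K^3,K^4$ can be nested in turn.

Take $\binom{150}2=11175$ copies of $J$, sharing only $x_1$ and $x_2$, and call the union $G_0$. In this proof $N[\cdot]$ refers to $G_0$. Color $x_1,y_1$ with $1$; $x_2,y_2$ with $2$; $p_1,w'$ with $3$; $w$ with $4$; and $p_2$ with $5$. Give all copies of $v_1,v_2$ distinct colors from $\{6,\ldots,k\}$. For $i=1,2,3,4$, color $(t^i_1,t^i_2,t^i_3,s^i_1,s^i_2)$ with
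$$(2,4,3,1,5),\quad(2,4,5,1,3),\quad(4,1,5,2,3),\quad(4,1,3,2,5),$$
respectively. No closed neighborhood repeats a color. For each couple $(v,u)$, the vertices $v,u$ have different colors, and $N[v],N[u]$ carry the same set of $r$ colors, where $r\in\{4,5\}$. Add $k-r$ {\bf new vertices} adjacent exactly to $v$ and $u$, and give them the remaining colors. The resulting graph $G$ is planar, and $\chi(G^2)=\Delta(G)+1=k$.

\smallskip
{\bf The lists.} Let $P,P_0,\ldots,P_4$ be disjoint sets of $k+1$ colors, and let $z=\lfloor(k+1)/72\rfloor$. Split $P$ into $150$ nearly equal parts. Any two parts contain at most $z$ colors in total. So we can assign a $z$-set $Z_{-1}\subseteq P$ to each copy of $J$ in such a way that every pair of colors of $P$ lies in one of these sets.

Give $x_1,x_2$ the list $P$. In each copy, give $y_1,y_2,w,w'$ the list $P_0$ and the vertices of $K^i$ the list $P_i$. For $i=0,\ldots,4$ in turn, assign to the couples of level $i$ pairwise disjoint sets $E\subseteq P_i$ of size $|Z_{i-1}|$, and let $Z_i$ be their union. This is possible because the sizes of $Z_0,\ldots,Z_4$ are $2z,6z,12z,36z,72z$. The new vertices of a couple of level $i$ get the list $(P_i\setminus E)\cup Z_{i-1}$. The vertices $v_j,p_j$ get the same list as the new vertices of their couple. All lists have size $k+1$.

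\smallskip
{\bf There is no coloring.} Suppose that $G^2$ is colored from these lists. Consider a copy of $J$ whose set $Z_{-1}$ contains the two colors of $x_1,x_2$. The vertices $v_j,p_j$ and their $k-4$ new vertices form a clique of $G^2$, completely joined to $x_1,x_2,y_1,y_2$. Thus at most three of the four distinct colors of $x_1,x_2,y_1,y_2$ lie in the list of this clique. It follows that $y_1$ or $y_2$ has its color in the set $E$ of the couple $(v_j,p_j)$. The two sets $E$ are disjoint, so both $y_1$ and $y_2$ have colors in $Z_0$.

Let $(v,u)$ be a couple of level $i\ge1$. Suppose that $h$ vertices of $N[v]$ have colors in $Z_{i-1}$, and that $e$ vertices of $N[u]$ have colors in $E$. The new vertices need $k-r$ colors, and $h+(r-e)$ colors of their list are blocked. Hence
$$e\ge h-1.$$
Let $n_i$ count the vertices of $K^i$ with colors in $Z_i$. Each of $N[y_1],N[y_2],N[w]$ contains $y_1$ and $y_2$, and the sets $E$ of one level are disjoint. So $n_1\ge3$. Each $N[t^i_j]$ is all of $K^i$, and each $N[s^i_j]$ omits one vertex. Therefore
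$$n_2\ge2+1=3,\qquad n_3\ge2+2+1=5,\qquad n_4\ge4+3=7.$$
This is impossible, since $K^4$ has five vertices.
\end{proof}

\section{The upper bound}
As in the work of Alon, Tuza, and Voigt~\cite{ATV} on fractional choosability, we would like to assign each color to an independent set of a fractional coloring. There are two difficulties. First, a color may occur in arbitrarily many lists, so a single random assignment may fail somewhere. We therefore let the assignment vary slowly over the graph. Second, the random errors of many small sets of vertices could add up inside one clique. We prevent this by coloring only half of the vertices at a time. We use the Chernoff bounds and the Lov\'asz Local Lemma in their usual forms~\cite{AS}.

\subsection{Random labelings that vary slowly}
Let $\mathcal C$ be a finite set of colors and $\Omega$ a finite probability space of {\bf labels}. Give $\Omega^{\mathcal C}$ the product measure. A {\bf weight} is a function $w:\mathcal C\times\Omega\to[0,1]$, and its {\bf mass} is $\sum_c\mathbb E\,w(c,\cdot)$. For $\alpha,\beta\in\Omega^{\mathcal C}$, put
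$$d_w(\alpha,\beta)=\sum_{c:\,\alpha(c)\ne\beta(c)}\big(w(c,\alpha(c))+w(c,\beta(c))\big).$$
This satisfies the triangle inequality. The first lemma applies Marton's coupling method~\cite{Mar} to many weights at once.

\begin{lem}\label{lem:couple}
Let $t\ge1$, let $\mathcal A,\mathcal B\subseteq\Omega^{\mathcal C}$ have probability at least $e^{-t}$, and let $\mathcal W$ be a set of at most $e^t$ weights of mass at most $m$. Then there are $\alpha\in\mathcal A$ and $\beta\in\mathcal B$ with $d_w(\alpha,\beta)=O(\sqrt{mt}+t)$ for all $w\in\mathcal W$.
\end{lem}

\begin{proof}
Let $p$ be the measure on $\Omega$. We generate, one coordinate at a time, a point $\omega$ with the product law and a point $\alpha$ with that law conditioned on $\mathcal A$. Let $q_c$ be the law of $\alpha(c)$ given the earlier coordinates of $\alpha$. Given the past, draw $(\alpha(c),\omega(c))$ from a maximal coupling of $q_c$ and $p$.

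Put $h_c^2=\sum_{\xi}(\sqrt{q_c(\xi)}-\sqrt{p(\xi)})^2$. This is at most the relative entropy of $q_c$ with respect to $p$. So the chain rule gives $\mathbb E\sum_ch_c^2\le\ln(1/\Pr(\mathcal A))\le t$. The contribution of $c$ to $d_w(\alpha,\omega)$ lies in $[0,2]$, and its mean given the past is
$$e_c=\sum_\xi|q_c(\xi)-p(\xi)|\,w(c,\xi)\le2h_c\sqrt{\mathbb E\,w(c,\cdot)}+h_c^2.$$
Here we used $|q-p|\le2\sqrt p\,|\sqrt q-\sqrt p|+(\sqrt q-\sqrt p)^2$ and the Cauchy--Schwarz inequality. Since $e^{x/2}\le1+x$ on $[0,2]$, we also have $\mathbb E\exp(\frac12d_w(\alpha,\omega)-\sum_ce_c)\le1$. By Markov's inequality, with probability at least $3/5$ we have $\sum_ch_c^2\le5t$ and, for all $w\in\mathcal W$,
$$\tfrac12d_w(\alpha,\omega)\le\sum_ce_c+t+\ln5\le2\sqrt{5mt}+6t+\ln5.$$
Do the same for $\mathcal B$, and glue the two couplings along $\omega$. Both conclusions hold with probability at least $1/5$, and the triangle inequality finishes the proof.
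\end{proof}

Suppose that each vertex $v$ of a graph $H$ has an event $\mathcal A_v\subseteq\Omega^{\mathcal C}$ and a set $\mathcal W_v$ of weights. A {\bf selection with error $\rho$} consists of points $\sigma_v\in\mathcal A_v$ and sets $Z_v\subseteq\mathcal C$ such that
\begin{enumerate}
\item[(i)] $\sigma_u(c)=\sigma_v(c)$ whenever $uv\in E(H)$ and $c\notin Z_u\cup Z_v$;
\item[(ii)] $\sum_{c\in Z_v}w(c,\sigma_v(c))\le\rho$ for all $v$ and all $w\in\mathcal W_v$.
\end{enumerate}

\begin{lem}\label{lem:tree}
Let $H$ have treewidth and maximum degree at most $N$, where $N\ge3$. Suppose that $\Pr(\mathcal A_v)\ge1-N^{-7}$ and $|\mathcal W_v|\le N$ for all $v$, and that all masses are at most $m$. Then there is a selection with error $O(\sqrt{m\ln N}+\ln N)$.
\end{lem}

\begin{proof}
By the tree-partition theorem in~\cite{DO}, $V(H)$ can be split into bags of size at most $24N^2$ such that identifying each bag to a vertex gives a forest. Root each of its components. A bag has at most $24N^3$ children, and its vertices have at most $24N^3$ weights in total. Let $\rho$ be the bound of Lemma~\ref{lem:couple} for $e^t=96N^3$.

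We define sets $\mathcal G_X$ from the leaves upwards. A point $\sigma$ lies in $\mathcal G_X$ if $\sigma\in\bigcap_{v\in X}\mathcal A_v$ and, for each child $Y$ of $X$, some $\tau\in\mathcal G_Y$ has $d_w(\sigma,\tau)\le\rho$ for all weights $w$ of vertices of $Y$. If $\Pr(\mathcal G_Y)\ge1/2$, then by Lemma~\ref{lem:couple} the points that violate the condition for $Y$ have probability less than $e^{-t}$. By induction,
$$\Pr(\mathcal G_X)\ge1-24N^{-5}-\tfrac14\ge\tfrac12.$$
Now choose a point of $\mathcal G_X$ for each bag, from the roots downwards, each time taking a point $\tau$ as in the definition. For $v\in X$, let $\sigma_v$ be the point of $X$. Let $Z_v$ be the set of colors where it differs from the point of the parent bag, with $Z_v=\emptyset$ at a root.
\end{proof}

To pass to planar graphs, we use breadth-first layers as in Baker's method~\cite{Bak}, and interpolate between two selections.

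\begin{lem}\label{lem:select}
Let $k$ be sufficiently large, let $\ln k\le m\le k^2$, and let $G$ be planar with $\Delta(G)\le k$. Suppose that $\Pr(\mathcal A_v)\ge1-k^{-71}$ and $|\mathcal W_v|\le k^2$ for all $v$, and that all masses are at most $m$. Then $G^4$ has a selection with error $O(\sqrt{m\ln k})$.
\end{lem}

\begin{proof}
We may assume that $G$ is connected. Fix a vertex $o$ and put $R=k^2+1$. Let $\delta(v)$ be the distance from $\lfloor\operatorname{dist}(o,v)/4\rfloor$ to the nearest multiple of $2R$. Then $\delta$ changes by at most one along each edge of $G^4$. Let $V_1=\{v:\delta(v)<R\}$ and $V_2=\{v:\delta(v)>0\}$.

Each component of $G^4[V_i]$ is a subgraph of $(G')^4$, where $G'$ is induced by $O(k^2)$ consecutive breadth-first layers of $G$. Contracting the earlier layers shows that $G'$ lies in a planar graph of radius $O(k^2)$. A planar graph of radius $r$ has treewidth at most $3r+1$~\cite{RS}. Enlarging each bag to its ball of radius two in $G'$ gives a tree decomposition of $(G')^4$ of width $O(k^4)$. Thus Lemma~\ref{lem:tree} applies to $G^4[V_1]$ and $G^4[V_2]$ with $N=k^5$.

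Take independent random points $\omega,\omega'\in\Omega^{\mathcal C}$ and a uniformly random $\tau\in\{1,\ldots,k^2\}^{\mathcal C}$. Their {\bf mixture at $v$} gives $c$ the label $\omega(c)$ if $\delta(v)<\tau(c)$, and the label $\omega'(c)$ otherwise. It has the product law. Let $\mathcal A'_v$ be the event that the mixture lies in $\mathcal A_v$ and that, for all $w\in\mathcal W_v$,
$$\sum_cw(c,\omega(c))\le120m,\qquad\sum_{c:\,\tau(c)=\delta(v)}w(c,\omega'(c))\le120\ln k.$$
The two sums have means at most $m$ and $1$, so the Chernoff bound gives $\Pr(\mathcal A'_v)\ge1-k^{-70}$. By Markov's inequality, the set $\mathcal A''_v$ of all $\omega$ with $\Pr(\mathcal A'_v\mid\omega)\ge1-k^{-35}$ has probability at least $1-k^{-35}$.

Apply Lemma~\ref{lem:tree} to $G^4[V_1]$, the events $\mathcal A''_v$, and the given weights. This yields $\omega_v$ and $Z^1_v$. Apply it again to $G^4[V_2]$, with label space $\Omega\times\{1,\ldots,k^2\}$, the events $\{(\omega',\tau):(\omega_v,\omega',\tau)\in\mathcal A'_v\}$, and the weights
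$$(c,(\xi,j))\mapsto\max\{w(c,\omega_v(c)),\,w(c,\xi)\}\qquad(w\in\mathcal W_v),$$
which have mass at most $121m$. This yields $(\omega'_v,\tau_v)$ and $Z^2_v$. In the $i$-th application, a vertex outside $V_i$ takes any point of its event and $Z^i_v=\emptyset$. Let $\sigma_v\in\mathcal A_v$ be the mixture of $(\omega_v,\omega'_v,\tau_v)$ at $v$, and let
$$Z_v=\{c\in Z^1_v:\delta(v)<\tau_v(c)\}\ \cup\ Z^2_v\ \cup\ \{c:\tau_v(c)=\delta(v)\}.$$
Each of the three parts contributes $O(\sqrt{m\ln k})$ to (ii).

For (i), let $uv\in E(G^4)$ and $c\notin Z_u\cup Z_v$. If $u,v\in V_2$, then $\tau_u(c)=\tau_v(c)\notin\{\delta(u),\delta(v)\}$, so the two mixtures both use the first label or both use the second. If $\delta(v)=0$, say, then $\delta(u)\le1$ and both use the first. When both use the first label, we have $u,v\in V_1$ and $c\notin Z^1_u\cup Z^1_v$. When both use the second, we have $u,v\in V_2$ and $c\notin Z^2_u\cup Z^2_v$. In each case the labels agree.
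\end{proof}

\subsection{The structure of the two squares}

\begin{lem}\label{lem:sparse}
Let $G$ be planar.
\begin{enumerate}
\item[(a)] There are sets $P(x)\subseteq N(x)$ of size at most two such that each set $X(w)=\{x\in N(w):w\notin P(x)\}$ has size at most eight.
\item[(b)] If $S(w)\subseteq N[w]$ and $|S(w)|\le9$ for all $w$, then the union of the complete graphs on the sets $S(w)$ has an orientation with out-degrees $O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Consider any set of ordered pairs $(x,w)$ with $xw\in E(G)$. Let $Y$ and $W$ be its sets of first and second coordinates. By Euler's formula, at most $6|W|$ pairs have $x\in W$, and at most $2|Y|+2|W|$ have $x\notin W$. By Hall's theorem, each ordered pair can be charged to one of its coordinates so that each vertex is charged at most twice as a first coordinate and at most eight times as a second. Put $w\in P(x)$ if $(x,w)$ is charged to $x$.

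(b) Take an independent set $I$ and at most one pair from $S(w)\setminus\{w\}$ for each $w\in I$. These pairs form a minor of $G$. As $G$ is $5$-colorable, the graph in question is a union of $O(1)$ planar graphs. Each of them has an orientation with out-degrees at most five.
\end{proof}

From now on $G$ is planar and $F$ is $G^2$ or $L(G)^2$. We call the vertices of $F$ {\bf items}.

\begin{lem}\label{lem:structure}
There is an absolute constant $d$ for which the following holds. The items can be partitioned into {\bf blocks}, and each block into {\bf bundles}. Each block {\bf points} to at most $d$ other blocks, and each bundle points to at most $d$ bundles of other blocks. Let $F_0$ join two items if they are in the same block, or if their blocks or their bundles are linked by a pointer. Then $F_0\subseteq F$, and:
\begin{enumerate}
\item[(B1)] Each block has a {\bf home} in $V(G)$, shared by its items. At most $\Delta(G)+1$ items have the same home. Items adjacent in $F$ have homes at distance at most four.
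\item[(B2)] If a bundle $B$ points to $B'$, then either $B'$ points to $B$, or $B'$ is completely joined in $F_0$ to the block of $B$.
\item[(B3)] The edges of $E(F)\setminus E(F_0)$ can be oriented with out-degrees at most $d$.
\item[(B4)] Let $U,U'\subseteq V(F)$ and $\theta>0$. If $|U'\cap B|\le\frac12|U\cap B|+\theta$ whenever $B$ is a bundle or a block, then $\chi_f(F_0[U'])\le\frac12\chi_f(F_0[U])+O(\theta)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $P(x)$ and $X(w)$ from Lemma~\ref{lem:sparse}(a). Let $\Gamma$ be the simple graph whose edges are the sets $P(x)$ of size two. By Lemma~\ref{lem:sparse}(b), we can orient $\Gamma$ with out-degrees $O(1)$.

\smallskip
{\bf Case 1: $F=G^2$.} Put $P'(x)=P(x)$ if this set is nonempty, and $P'(x)=\{x\}$ otherwise. The home of $x$ is the head of $P'(x)$ in $\Gamma$, or the only element of $P'(x)$. Items with the same home form a block, and items with the same set $P'(x)$ form a bundle. There are no block pointers. A bundle with set $P'$ points to each bundle of another block whose set is an arc of $\Gamma$ with tail in $P'$. Thus $x$ and $y$ are adjacent in $F_0$ exactly when $P'(x)\cap P'(y)\ne\emptyset$. Property (B1) is clear. For (B2), the tail of the arc of $B'$ is either the tail of the arc of $B$ or the home of $B$.

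For (B3), let $xy\in E(F)\setminus E(F_0)$, and choose $w$ with $x,y\in N[w]$. One of $x,y$, say $x$, lies in $S(w)=X(w)\cup\{w\}$. The edges with both ends in some $S(w)$ are oriented by Lemma~\ref{lem:sparse}(b). Otherwise $w\in P(y)$, and we orient the edge from $y$ to $x$. This adds at most $18$ to each out-degree.

The graph $F_0$ is the line graph of a multigraph $M$ in which $x$ is an edge with ends $P'(x)$. Here a singleton $\{u\}$ stands for an edge from $u$ to a new vertex $u^*$. By Edmonds' theorem~\cite{Edm}, $\chi_f(F_0[U])$ is the largest of the degrees in the edge set $U$ and the numbers $2e_U(S)/(|S|-1)$, where $|S|\ge3$ is odd and $e_U(S)$ counts the edges of $U$ inside $S$. The edges at one vertex make up at most one block and $O(1)$ bundles. The edges inside $S$ make up $O(|S|)$ bundles. This gives (B4).

\smallskip
{\bf Case 2: $F=L(G)^2$.} Whenever possible, orient an edge of $G$ as $x\to u$ with $u\in P(x)$, and call it {\bf regular}. Orient the other edges arbitrarily. At most eight irregular edges meet any vertex, so all out-degrees are at most ten. The home of an edge is its head.

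Each irregular edge is both a bundle and a block. The regular edges $x\to u$ with $P(x)=\{u,v\}$ form a bundle $B(u,v)$, where $v=u$ is allowed. If $u\to v$ in $\Gamma$, this bundle is a block by itself. The other bundles $B(u,v)$ with home $u$ form one block $Q_u$. So each vertex is the home of $O(1)$ blocks. The pointers are as follows.
\begin{itemize}
\item Each block with home $u$ points to the other blocks whose home is $u$ or an out-neighbor of $u$ in $G$.
\item An irregular edge $x\to u$, as a block, also points to the blocks with home in $P(x)$.
\item If $u\to v$ in $\Gamma$, then the block $B(u,v)$ also points to the blocks with home $v$.
\item If $v\to u$ in $\Gamma$, then every bundle with home $v$ points to the bundle $B(u,v)$.
\end{itemize}
Now $F_0\subseteq F$, and (B1) and (B2) hold.

For (B3), let $e=(x\to u)$ and $f=(y\to v)$ be adjacent in $F$ but not in $F_0$. Then $u,v$ are distinct and non-adjacent, $v\notin P(x)$, and $u\notin P(y)$. Up to symmetry, either $x\in X(v)$ or $y\to x$ in $G$. Orient $ef$ from $f$ to $e$. Each $f$ has at most $80+100$ such out-neighbors.

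For (B4), scale an optimal fractional coloring of $F_0[U]$ by $\frac12$. Each bundle $B$ gets a set of measure $\frac12|U\cap B|$, and bundles adjacent in $F_0$ get disjoint sets. We need $B$ to have measure $|U'\cap B|$. Inside each block, move measure from bundles with a surplus to bundles with a deficit for as long as possible, and discard any remaining surplus. Each bundle gains at most $\theta$, and each block is left with total deficit at most $\theta$.

The union of the sets of a block has not grown. So the only new overlaps are between the part gained by a bundle $B(u,v)$ with $v\to u$ in $\Gamma$ and the sets of bundles with home $v$. Delete these overlaps from the bundles with home $v$. Each block now has deficit $O(\theta)$. The graph that joins two blocks when $F_0$ has an edge between them has an orientation with out-degrees $O(1)$, and so has chromatic number $O(1)$. One new interval of length $O(\theta)$ for each of its color classes covers all the deficits.
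\end{proof}

\subsection{Coloring half of the items}
Fix the structure of Lemma~\ref{lem:structure} and a sufficiently large integer $k\ge\Delta(G)+1$.

\begin{lem}\label{lem:half}
There is an absolute constant $K$ with the following property. Let $U\subseteq V(F)$ and $\chi_f(F_0[U])\le a\le\ell$, where $a\ge1$ and $\sqrt k\le\ell\le2k$. Put $\theta=\sqrt{\ell\ln k}$. Given lists $\Lambda(x)$ of size $\ell$ on $U$, there is a proper partial list coloring of $F[U]$ whose set $U'$ of uncolored items satisfies
$$\chi_f(F_0[U'])\le a/2+K\theta,$$
and such that every $x\in U'$ has at least $\ell-a/2-K\theta$ colors in its list that are not used on its neighbors.
\end{lem}

\begin{proof}
Restrict all blocks and bundles to $U$. They are cliques of $F_0$, so they have size at most $a$. Put $s=\lceil500\ln k\rceil$, and call a bundle {\bf large} if it has at least $s$ items. Note that $s\le k^{1/4}\le\theta=o(\ell)$. Give each block one of $2d+1$ {\bf types}, so that blocks linked by a block pointer have different types.

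\smallskip
{\bf Step 1: labeling the colors.} There is a random independent set $I$ of $F_0[U]$ that contains each item with probability exactly $1/a$. A random label is a sample of $I$ with probability $a/(2\ell)$, is any given type with probability $K_1\theta/\ell$, and is the symbol {\em saved} otherwise. The constant $K_1$ is chosen below.

Label the colors independently. For a bundle or block $B$, let $S(B)$ be the set of colors whose label is an independent set meeting $B$. A color lies in $S(B)$ with probability $|B|/(2\ell)$. For a block $Q$, let $S^+(Q)$ consist of $S(Q)$ and the colors labeled with the type of $Q$. For an item $x$ in a bundle $B$, and for a block $Q$, put
$$n_x=|\Lambda(x)\cap S(B)|,\qquad\mu_B=\frac1{|B|}\sum_{y\in B}n_y,\qquad M_Q=\sum_{B\subseteq Q\text{ large}}\mu_B.$$
An independent set meets at most one bundle of $Q$. So $M_Q$ is the sum over all colors of a weight $w_Q$: if the label of $c$ meets a large bundle $B\subseteq Q$, then $w_Q$ is the fraction of the lists of $B$ that contain $c$, and otherwise it is zero. The mass of $w_Q$ is $\frac12\sum_{B\subseteq Q\text{ large}}|B|\le\ell$.

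Let $\mathcal A_v$ be the event that the following hold for each item $x$ with home $v$, bundle $B$, and block $Q$. First, $n_x\le|B|$ if $B$ is large. Second, each of $n_x$, $M_Q$, $|\Lambda(x)\cap S^+(Q)|$, and the number of saved colors in $\Lambda(x)$ is at least its mean minus $20\theta$. By the Chernoff bounds,
$$\Pr(\mathcal A_v)\ge1-k(e^{-s/6}+4k^{-200})\ge1-k^{-71}.$$
Let $\mathcal W_v$ consist of the indicator functions of the lists, and the weights $w_Q$, of the items and blocks with home $v$. Apply Lemma~\ref{lem:select} with $m=\ell$.

From now on, all the sets and numbers at home $v$ are computed from $\sigma_v$, ignoring the colors of $Z_v$. Ignoring them costs $O(\theta)$, with a constant independent of $K_1$. So for a suitable $K_1$, and all $x\in B\subseteq Q$:
\begin{enumerate}
\item[(1)] $|B|/2-O(\theta)\le n_x\le|B|$ if $B$ is large;
\item[(2)] $M_Q\ge\frac12\sum_{B\subseteq Q\text{ large}}|B|-O(\theta)$;
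\item[(3)] $|\Lambda(x)\cap S^+(Q)|\ge|Q|/2+\theta$;
\item[(4)] $\Lambda(x)$ has at least $\ell-a/2-O(\theta)$ saved colors.
\end{enumerate}
By (B1), the labelings at the homes of adjacent items agree on all colors that neither ignores. This has the following consequences.
\begin{enumerate}
\item[(5)] $S(B)\cap S(B')=\emptyset$ if $B,B'$ are distinct bundles adjacent in $F_0$.
\item[(6)] $S^+(Q)\cap S^+(Q')=\emptyset$ if the block $Q$ points to $Q'$. Also $S^+(Q)\cap S(B')=\emptyset$ if a bundle $B'$ outside $Q$ is completely joined to $Q$ in $F_0$.
\item[(7)] No color saved at $x$ lies in $S^+(Q)$ for a block $Q$ that contains a neighbor of $x$.
\end{enumerate}
We will color the items of $Q$ only from $S^+(Q)$. So (4) and (7) give the assertion about the lists.

\smallskip
{\bf Step 2: coloring the large bundles.} For a large bundle $B$, let $T_B$ consist of the $m_B=\max\{0,\lfloor\mu_B\rfloor-2d\}$ items of $B$ with the largest values $n_x$. We claim that $T=\bigcup_BT_B$ can be colored from the lists $\Lambda(x)\cap S(B)$.

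Let $Y\subseteq T_B$ have size $m_B-j>0$. The average of $n_x$ over $Y$ is at least the average over $B$ with its $j$ largest values removed. By the upper bound in (1), this is at least $\mu_B-j\ge|Y|+2d$. Hence every nonempty $Y\subseteq T$ satisfies
$$\sum_{x\in Y}n_x>\sum_B|Y\cap B|(|Y\cap B|-1)+2d|Y|.$$
By (5), only the edges inside bundles and the edges outside $F_0$ matter. By (B3), the right side bounds the degree sum of these edges on $Y$. So some $x\in Y$ has more colors than relevant neighbors in $Y$. It can be colored last, and the claim follows by induction. Fix such a coloring.

\smallskip
{\bf Step 3: using the leftover colors.} In each bundle, choose $s$ uncolored items, or all of them if there are fewer, and call them {\bf candidates}. In a large bundle $B$, the colored items and candidates number $\min\{m_B+s,|B|\}\ge\mu_B$. In any other bundle, all items are candidates. By (2), the colored items and candidates of a block $Q$ number at least $|Q|/2-O(\theta)$. Drop candidates of $Q$ one by one until this number is at most $|Q|/2$ or no candidate remains. The lower bound still holds.

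Independently for each block $Q$, color its candidates one at a time. A candidate $x$ gets a uniformly random color of $\Lambda(x)\cap S^+(Q)$ not yet used in $Q$. By (3), it always has at least $\theta$ choices.

Form a digraph $D$ from the arcs in (B3) and, whenever a bundle $B$ points to $B'$, all arcs from $B$ to the candidates of $B'$. Its out-degrees are $O(\ln k)$. We check that every monochromatic edge $xy$ of $F$ gives an arc of $D$. This is clear outside $F_0$. In $F_0$, by (6), we may assume that $x\in B$, $y\in B'$, and the bundle $B$ points to $B'$. We are done if $y$ is a candidate. Otherwise $x$ is a candidate and $y$ has a color of $S(B')$. Then (6) and (B2) show that $B'$ points to $B$, so $yx$ is an arc.

Uncolor the tails of all monochromatic arcs of $D$. The remaining coloring is proper. Let $Y_Q$ be the number of items that a block $Q$ loses. There are $O(\ell\ln k)=O(\theta^2)$ arcs with tail in $Q$, and none was monochromatic after Step 2. Expose the random colors one at a time. Coloring a candidate $z$ adds at most one to $Y_Q$, since the colors in $Q$ are distinct. Given the past, it does so with probability at most $r_z/\theta$, where $r_z$ counts the arcs at $z$ with tail in $Q$. Thus $Y_Q$ is dominated by a sum of independent Bernoulli variables with total mean $O(\theta)$. For a suitable constant $K_2$, we get $\Pr(Y_Q>K_2\theta)\le e^{-\theta}$.

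This event depends only on the choices in blocks with home within distance four of the home of $Q$. So it is mutually independent of all but at most $k^{10}$ of the other such events. Since $\theta\ge k^{1/4}$, the Local Lemma gives an outcome with $Y_Q\le K_2\theta$ for all $Q$.

In this outcome $|U'\cap Q|\le|Q|/2+O(\theta)$ for every block. The same holds for every large bundle by (1), and for every other bundle because $s\le\theta$. Now (B4) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper} and Corollary~\ref{cor:wegner}]
We show that
\begin{equation}\label{eq:main}
\chi_\ell(F)\le k+O(\sqrt{k\ln k})\quad\text{for every integer }k\ge\max\{2,\ \Delta(G)+1,\ \chi_f(F_0)\}.\tag{$*$}
\end{equation}
Since $\Delta(F)\le2k^2$, we may assume that $k$ is large. If $\chi_f(F_0[U])\le a$ and $a\ge1$, then every block has at most $a$ items in $U$. The pointers and (B3) then orient $F[U]$ with out-degrees at most $(3d+1)a$. So $F[U]$ can be colored greedily from lists of size at least $D_0a$, where $D_0=6d+3$.

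Start with $U=V(F)$, $a_0=k$, and lists of size $\ell_0=k+\lceil(12K\sqrt{D_0}+1)\sqrt{k\ln k}\,\rceil\le2k$. While $\ell_i<D_0a_i$, apply Lemma~\ref{lem:half} with $\theta_i=\sqrt{\ell_i\ln k}$. Pass to the uncolored items and lists of colors not used on their neighbors, with parameters
$$a_{i+1}=a_i/2+K\theta_i,\qquad\ell_{i+1}=\lceil\ell_i-a_i/2-K\theta_i\rceil.$$
We check by induction that $\ell_i-a_i\ge\sqrt k$, so that the lemma applies. In each round performed so far we have $a_i>\sqrt k/D_0$. Hence $\theta_i\le\sqrt{D_0a_i\ln k}=o(a_i)$ and $1\le a_{i+1}\le\frac23a_i$. The total decrease of $\ell_i-a_i$ is therefore at most
$$2K\sum_i\theta_i\le12K\sqrt{D_0k\ln k},$$
which proves the induction step. As $a_i$ decreases geometrically, we reach $\ell_i\ge D_0a_i$, and we finish greedily. This proves \eqref{eq:main}.

Both $\Delta(G)$ and $\chi_f(F_0)$ are at most $\chi_f(F)$. So Theorem~\ref{thm:upper} follows from \eqref{eq:main} applied to $k+1$. When $F=G^2$, the graph $F_0$ is the line graph of a multigraph of maximum degree at most $\Delta+1$. Shannon's theorem~\cite{Sha} gives $\chi(F_0)\le\frac32(\Delta+1)$, and Corollary~\ref{cor:wegner} follows from \eqref{eq:main}.
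\end{proof}

\section{Remaining problems for planar graphs}\label{sec:open}
For large $k$, the largest gap of a $k$-chromatic square of a planar graph is now known to lie between $2$ and $O(\sqrt{k\log k})$. By Case 1 of Lemma~\ref{lem:structure}, such a square is the union of the line graph of a multigraph and a graph of bounded degeneracy. In view of the List Edge Coloring Conjecture, we expect the lower bound to be closer to the truth.

\begin{conj}
There is a constant $c$ such that $\chi_\ell(G^2)\le\chi(G^2)+c$ for all planar graphs $G$.
\end{conj}

The graphs of Theorem~\ref{thm:two} are not bipartite, and their lists use many colors in total. So that theorem does not settle~\cite[Problem 3.6]{Has}, which is the second part of the following question.

\begin{prob}
Can the graph in Theorem~\ref{thm:two} be chosen bipartite? Can a $k$-chromatic square of a planar graph fail to be colorable from lists of size $k+1$ drawn from only $k+2$ colors?
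\end{prob}

\end{document}
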